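\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand*\op{\mathrm{op}}
\newcommand*\Opt{T^{*}}
\newcommand*\Half{\mathsf{Half}}
\newcommand*\port{\mathsf{port}}
\newcommand*\Net{\mathsf{Net}}
\newcommand*\Clock{\mathsf{Clock}}
\newcommand*\Par{\mathop{\big\Vert}\limits}
\let\phi\varphi
\let\epsilon\varepsilon

\title{Gap Theorem for Series-Parallel Slowdown}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We prove a gap theorem for series-parallel extensions of activity
  networks. For every $\epsilon>0$, it is NP-hard to tell networks
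  that can be made series-parallel at no cost from networks in which
  every series-parallel extension multiplies the makespan by at least
  $2-\epsilon$. This answers a question of Salamon and Galpin from
  2009: minimum series-parallelisation is NP-hard, and it has no
  polynomial-time approximation with a ratio below $2$ unless
  $\mathrm{P}=\mathrm{NP}$. We also refute their conjecture that a
  slowdown of $4/3$ can always be achieved, by constructing networks
  that force a slowdown of at least $3-\epsilon$. Both proofs
  substitute a network into itself until near-optimal schedules have
  almost no freedom left, and then compare the precedences between
  events with the overlaps of their intervals of activity. A standard
  rounding argument achieves slowdown $4$, so both bounds are optimal
  up to a constant factor.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

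Activity networks, or task graphs, are a basic cost model for parallel
programs and for projects. They consist of events with durations and
of precedences between these events. Given enough processors, the
running time of a network is its makespan, the duration of its longest
chain. Programming languages based on nested fork and join express
only series-parallel networks, so any other network has to be extended
by further precedences before it can be written in such a
language~\cite{vG97,GGC02}. The factor by which this increases the
makespan is known as the slowdown. Salamon and Galpin~\cite{SG09}
conjectured that, for known durations, a slowdown of $4/3$ is always
achievable. They also asked whether finding an optimal extension is
NP-hard. We have found no published answer to either question, and we
answer both in this article.

The smallest network that is not series-parallel has four events and
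is shown in Figure~\ref{fi:N}. With the durations given there, its
makespan is $3$, whereas its best series-parallel extensions have
makespan $4$. According to the conjecture, larger networks should
never behave worse than this one.

\begin{figure}[tbp]
  \centering
  \begin{tikzpicture}[>=stealth, font=\small]
    \node (w) at (0,1) {$w$};
    \node (x) at (0,0) {$x$};
    \node (y) at (2,1) {$y$};
    \node (z) at (2,0) {$z$};
    \draw[->] (w) -- (y);
    \draw[->] (x) -- (y);
    \draw[->] (x) -- (z);
    \begin{scope}[shift={(4.5,0)}, x=1.3cm]
      \draw (0,.75) rectangle (2,1.25);  \node at (1,1) {$w$};
      \draw (2,.75) rectangle (3,1.25);  \node at (2.5,1) {$y$};
      \draw (0,-.25) rectangle (1,.25);  \node at (.5,0) {$x$};
      \draw (1,-.25) rectangle (3,.25);  \node at (2,0) {$z$};
      \foreach \i in {0,1,2,3} \node at (\i,-.55) {$\i$};
    \end{scope}
  \end{tikzpicture}
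  \caption{The order $\mathsf{N}$ on the left, and a schedule for it
    with $t(w)=t(z)=2$ and $t(x)=t(y)=1$ on the right.}
  \label{fi:N}
\end{figure}

Our gap theorem shows that the computational problem is hard even for
networks that need no slowdown at all. Unless
$\mathrm{P}=\mathrm{NP}$, no polynomial-time algorithm extends every
such network with slowdown at most $2-\epsilon$. This holds already
when durations are integers below a bound that depends only on
$\epsilon$. Our second theorem shows that, whatever the computational
resources, a slowdown arbitrarily close to $3$ can be unavoidable. The
guarantees in~\cite{SG09} are of a different order: the conjecture is
proved there for small networks, and the polynomial-time algorithm
analysed there has a slowdown bounded by the ratio of the longest to
the shortest duration.

One tool is common to both proofs and may be useful elsewhere. In a
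network whose makespan is allowed to grow by a constant factor, every
event has slack, and slack defeats most gadgets. We remove it by
filling the network with scaled copies of a network that is already
known to be slow. Either the new network is noticeably slower still,
or the timing of its events is nearly determined, and then a gadget
can be analysed as if there were no slack. Amplifying a gap by
composing an instance with itself is a classical
idea~\cite{GJ76,KMR97}. Here the gap grows additively, and it stops
growing at a threshold set by the gadget.

The article has three parts. The first, up to
Section~\ref{s:networks}, explains the ideas informally and introduces
networks and their extensions. The second, Section~\ref{s:gap}, states
the theorems and derives them from two propositions. The third
contains the constructions. Section~\ref{s:blocks} provides two lemmas
on schedules, and Section~\ref{s:double} an auxiliary NP-hard problem
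on graphs. Sections~\ref{s:net} and~\ref{s:sound} prove the
proposition behind the gap theorem, Section~\ref{s:clock} proves the
one behind the lower bound $3$, and Section~\ref{s:dyadic} gives the
upper bound $4$.


\section{Overview}
\label{s:overview}

A set of events can hang together in two ways. It can be connected by
precedences. Or, once a schedule is given, it can be connected by
overlaps between intervals of activity. In a series-parallel network,
no set of two or more events is connected in both ways. A set that is
connected by precedences is a series composition, so there is a time
at which some of its events have finished, the others have not begun,
and none is active. We call this a \emph{separating time}.

\begin{exa}
  \label{ex:N}
  The events in Figure~\ref{fi:N} are connected in both ways. The
  first row offers a separating time only at $2$, the second only at
  $1$. Taken alone, the rows could be composed in parallel, but the
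  precedence $x<y$ ties them together. The extensions
  \[
    (w\parallel x)\cdot(y\parallel z),\qquad
    x\cdot((w\cdot y)\parallel z),\qquad
    (w\parallel(x\cdot z))\cdot y
  \]
  have makespan $4$, and the other three ways of splitting the network
  in series give makespan at least $5$.
\end{exa}

Our reduction turns the tie in this example into a choice. Its network
has a left and a right half, each of makespan $3$. Each half contains
two components $A$ and $C$ which, like the two rows above, cannot be
split at the same time. In addition there are \emph{connectors}, which
can be executed in either half. A connector executed on the left ties
together two components of the left half, and one executed on the
right does the same on the right. Slowdown is avoided if the
connectors can be distributed so that $A$ and $C$ remain apart in both
halves. We show that it is NP-hard to decide whether they can.

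This alone yields only a small gap, which we enlarge with two kinds of
parts.
\begin{itemize}
\item A \emph{block} of size $\ell$ is a scaled copy of a network $F$
  of slowdown at least $g$. Its nominal duration is $\ell$, but in any
  series-parallel extension it takes time at least $g\ell$. Blocks can
  be interrupted, as they may consist of many events.
\item A \emph{probe} is a single event. It is never slowed down, but
  it cannot be interrupted.
\end{itemize}
Suppose the slowdown of the whole network is hardly more than $g$. The
blocks before and after a probe then confine it to a window that is
about $g$ times as long as the probe. As long as $g<2$, the probe is
active at the centre of this window, wherever it is placed. We give
$A$ and $C$ so many probes that every candidate for a separating time
is close to such a centre. Thus $A$ and $C$ cannot be tied together,
and the construction makes progress until $g$ reaches $2$.

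The lower bound $3$ uses the same two kinds of parts. There we connect
everything from the start and include a probe for every window.


\section{Activity networks}
\label{s:networks}

In this section we fix notation and recall the facts about
series-parallel orders that we need. Our definitions are those
of~\cite{SG09}; see Appendix~\ref{ap:defs} for variants.

\subsection*{Networks and schedules}

A \emph{network} is a finite set $P$ of \emph{events} with a strict
partial order $<$ and a \emph{duration} $t:P\to\mathbb{Q}_{>0}$. For
subsets, $X<Y$ means that $x<y$ for all $x\in X$ and $y\in Y$. A set
of events is \emph{connected} if its comparability graph is. The
\emph{makespan} $T(P)$ is the largest total duration of a chain, and
$P$ is a \emph{unit network} if $T(P)=1$. We write $\ell P$ for $P$
with all durations multiplied by $\ell$, and $P^\op$ for $P$ with the
order reversed.

A \emph{schedule} assigns to each event a starting time $s(x)$, and
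hence a finishing time $f(x)=s(x)+t(x)$, such that $x<y$ implies
$f(x)\le s(y)$. The event $x$ is \emph{active} at time $\tau$ if
$s(x)<\tau<f(x)$. The \emph{span} of a non-empty set $X$ of events is
$\max_X f-\min_X s$. A schedule \emph{fits into} $[0,M]$ if all its
starting and finishing times lie in this interval.

In every schedule, $P$ has span at least $T(P)$. Starting each event
as early as possible gives a schedule that fits into $[0,T(P)]$. If
$s$ fits into $[0,M]$, then so does the \emph{reversed} schedule
$x\mapsto M-f(x)$ of $P^\op$.

\subsection*{Compositions}

The \emph{parallel composition} $P\parallel Q$ is the disjoint union
of $P$ and $Q$. The \emph{series composition} $P\cdot Q$ adds the
precedences $P<Q$. We have
\[
  T(P\parallel Q)=\max(T(P),T(Q)),\qquad T(P\cdot Q)=T(P)+T(Q).
\]
A network is \emph{series-parallel} if it is empty or can be built
from single events by these two operations. The following facts are
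standard~\cite{Gra81,VTL82} and follow by induction on the
construction.

\begin{lem}
  \label{l:sp}
  Let $Q$ be series-parallel.
  \begin{enumerate}
  \item Every subset of $Q$ is series-parallel in the induced order.
  \item If $Q$ is connected and has at least two events, then it is a
    series composition of two non-empty networks.
  \item No four events of $Q$ induce the order $\mathsf{N}$ of
    Figure~\ref{fi:N}.
  \end{enumerate}
\end{lem}

\subsection*{Extensions and slowdown}

An \emph{extension} of $P$ has the same events and durations and at
least the precedences of $P$. We write $\Opt(P)$ for the least
makespan of a series-parallel extension of $P$. The \emph{slowdown} of
a non-empty network is
\[
  \sigma(P)=\Opt(P)/T(P)\ge 1.
\]
It is invariant under scaling and reversal. \emph{Minimum
  series-parallelisation} is the problem of finding a series-parallel
extension of makespan $\Opt(P)$.


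\section{Gap theorem}
\label{s:gap}

This section contains our main results and reduces them to two
constructions, which are carried out in the later sections.

\begin{thm}[Gap theorem]
  \label{t:gap}
  For every $\epsilon>0$ it is NP-hard to distinguish networks $P$
  with $\sigma(P)=1$ from networks with $\sigma(P)\ge2-\epsilon$. This
  remains true if all durations are integers below a bound that
  depends only on $\epsilon$.
\end{thm}

\begin{cor}
  \label{c:msp}
  Deciding whether $\Opt(P)\le b$ is NP-complete in the strong sense,
  even for $b=T(P)$. Unless $\mathrm{P}=\mathrm{NP}$, minimum
  series-parallelisation has no polynomial-time approximation with a
  constant ratio below $2$.
\end{cor}

\begin{proof}
  A series-parallel expression for an extension is a certificate that
  can be checked in polynomial time, so the decision problem is in NP.
  An approximation with ratio $\rho<2$ would distinguish the two cases
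  of Theorem~\ref{t:gap} for any $\epsilon<2-\rho$.
\end{proof}

Conjecture~2 of~\cite{SG09} states that $\sigma(P)\le4/3$ for all $P$.
It fails by more than a factor of two.

\begin{thm}
  \label{t:three}
  For every $\epsilon>0$ there is a network $P$ with
  $\sigma(P)\ge3-\epsilon$.
\end{thm}

Neither constant can be raised beyond $4$, as we show in
Section~\ref{s:dyadic}.

\begin{prop}
  \label{p:four}
  For every non-empty network $P$, a series-parallel extension of
  makespan less than $4\,T(P)$ can be computed in polynomial time.
\end{prop}

Each of the two theorems follows by iterating one operation on
networks. The first operation depends on a formula. It preserves
slowdown $1$ if the formula is satisfiable, and increases the slowdown
otherwise.

\begin{prop}
  \label{p:net}
  Let $k\ge1$ be an integer, $h=1/(16k^2)$, and $\phi$ a formula in
  3-CNF. For every unit network $F$ one can construct, in time
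  polynomial in $k$ and the sizes of $\phi$ and $F$, a network
  $\Net(F)$ of makespan $6$ with the following properties.
  \begin{enumerate}
  \item $\Net(F)$ is a union of $O(|\phi|+k^2)$ single events and
    scaled copies of $F$ or $F^\op$. The durations of these single
    events and the scaling factors are multiples of $h$ and at most
    $2$.
  \item If $\phi$ is satisfiable and $\sigma(F)=1$, then
    $\Opt(\Net(F))=6$.
  \item If $\phi$ is unsatisfiable, $1\le g\le 2-1/k$ and
    $\sigma(F)\ge g$, then $\Opt(\Net(F))>6g+h$.
  \end{enumerate}
\end{prop}

We define $\Net(F)$ and prove (1) and (2) in Section~\ref{s:net}. Item
(3) is the subject of Section~\ref{s:sound}. The second operation,
defined in Section~\ref{s:clock}, increases every slowdown below $3$.

\begin{prop}
  \label{p:clock}
  Let $k\ge1$ be an integer and $n=750k$. For every unit network $F$
  there is a network $\Clock(F)$ of makespan $n$ such that
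  $\Opt(\Clock(F))>gn+1$ whenever $1\le g\le3-1/k$ and
  $\sigma(F)\ge g$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{t:gap}]
  We reduce from 3-SAT. Fix an integer $k\ge1/\epsilon$. Given $\phi$,
  let $F_0$ be a single event of duration $1$ and
  $F_{i+1}=\frac16\Net(F_i)$. All $F_i$ are unit networks. If $\phi$
  is satisfiable, then $\sigma(F_i)=1$ for all $i$ by
  Proposition~\ref{p:net}(2). Otherwise
  \[
    \sigma(F_i)\ge\min\bigl(1+ih/6,\;2-1/k\bigr)
  \]
  by induction, applying Proposition~\ref{p:net}(3) with $g$ equal to
  the right-hand side. In this case $\sigma(F_d)\ge2-\epsilon$ for
  $d=6/h=96k^2$.

  By Proposition~\ref{p:net}(1), each step multiplies the number of
  events by $O(|\phi|+k^2)$. As $d$ is a constant, $F_d$ can be
  computed in polynomial time. Its durations are multiples of $d^{-d}$
  and at most $1$. Multiplying them by $d^d$ yields bounded integers.
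\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:three}]
  Fix $k\ge1/\epsilon$, take $F_0$ as before and
  $F_{i+1}=\frac1n\Clock(F_i)$. Proposition~\ref{p:clock} gives
  $\sigma(F_i)\ge\min(1+i/n,\,3-1/k)$ by induction. Hence
  $\sigma(F_{2n})\ge3-\epsilon$.
\end{proof}


\section{Separating times and blocks}
\label{s:blocks}

We now prove the two facts about schedules that were announced in
Section~\ref{s:overview}.

\subsection*{Separating times}

The first is a timed form of the well-known fact that a graph without
an induced path on four vertices, and with at least two vertices, is
disconnected or has a disconnected complement~\cite{Sei74}.

\begin{lem}
  \label{l:sep}
  Let $Q$ be a series-parallel network with a schedule, and let
  $S\subseteq Q$ be connected with $|S|\ge2$. There is a time $\tau$
  with $\min_S f\le\tau\le\max_S s$ at which no event of $S$ is
  active.
\end{lem}

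\begin{proof}
  By Lemma~\ref{l:sp}, $S=S_1\cdot S_2$ with both parts non-empty. Put
  $\tau=\max_{S_1}f$. The events of $S_1$ finish by $\tau$, and those
  of $S_2$ do not start before $\tau$.
\end{proof}

\subsection*{Blocks}

Fix a unit network $F$. A \emph{block of size $\ell$} in a network $P$
is a subset on which $P$ induces a copy of $\ell F$ or $\ell F^\op$.
An event $x$ has \emph{head} $\alpha$ if there are blocks
$B_1<\dotsb<B_m<\{x\}$ of total size $\alpha$, where $m=0$ is allowed.
Dually, it has \emph{tail} $\beta$ if there are blocks
$\{x\}<B_1<\dotsb<B_m$ of total size $\beta$.

\begin{lem}
  \label{l:block}
  Suppose $\sigma(F)\ge g$. Let $Q$ be a series-parallel extension of
  $P$, with a schedule that fits into $[0,M]$.
  \begin{enumerate}
  \item Every block of size $\ell$ in $P$ has span at least $g\ell$.
  \item If $x$ has head $\alpha$ and tail $\beta$ in $P$, then
    $s(x)\ge g\alpha$ and $f(x)\le M-g\beta$.
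  \end{enumerate}
\end{lem}

\begin{proof}
  On a block $B$ of size $\ell$, the network $Q$ induces a
  series-parallel extension of $\ell F$ or $\ell F^\op$, by
  Lemma~\ref{l:sp}(1). This extension has makespan at least $g\ell$,
  and the schedule of $Q$ restricts to it. This proves (1). If $B<B'$,
  then all events of $B$ finish before any event of $B'$ starts, so
  (2) follows by adding spans.
\end{proof}


\section{Double disconnection}
\label{s:double}

In this section we isolate the combinatorial choice that the
connectors have to make.

A \emph{double graph} consists of two undirected loopless multigraphs
$H^-$ and $H^+$ that share their edge set $E$. Each has two
distinguished vertices, the \emph{terminals} $a$ and $c$. A partition
$E=E^-\sqcup E^+$ is \emph{good} if no path with edges in $E^-$ joins
the terminals of $H^-$, and no path with edges in $E^+$ joins those of
$H^+$.

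\begin{lem}
  \label{l:double}
  From a formula $\phi$ in 3-CNF one can compute in polynomial time a
  double graph with $O(|\phi|)$ vertices and edges that has a good
  partition if and only if $\phi$ is satisfiable.
\end{lem}

\begin{proof}
  Let $E$ be the set of occurrences of literals in $\phi$. The
  vertices of $H^-$ are the terminals and the variables. A positive
  occurrence of $x$ joins $a$ to $x$, and a negative one joins $x$ to
  $c$. In $H^+$, the occurrences in each clause form a path from $a$
  to $c$, and these paths have no inner vertices in common.

  The set $E^-$ joins the terminals of $H^-$ precisely when it
  contains a positive and a negative occurrence of some variable. The
  set $E^+$ joins the terminals of $H^+$ precisely when it contains a
  whole clause. A partition is therefore good if and only if $E^-$ is
  a consistent set of occurrences that meets every clause. Such a set
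  exists if and only if $\phi$ is satisfiable.
\end{proof}


\section{Networks of formulas}
\label{s:net}

We now define the network of Proposition~\ref{p:net}. Fix $k$,
$h=1/(16k^2)$, a unit network $F$ and the double graph $(H^-,H^+)$ of
$\phi$. Each occurrence of $[\ell]$ below stands for a fresh copy of
$\ell F$, and $[0]$ for the empty network.

\subsection*{Halves}

Let $\Theta=\{1,1+h,1+2h,\dotsc,5/2\}$, and note that $2\in\Theta$.
For $\theta\in\Theta$ we define
\[
  r(\theta)=
  \begin{cases}
    1 & \text{if } \theta=2,\\
    |\theta-2| & \text{otherwise.}
  \end{cases}
\]
The \emph{probe} $u_\theta$ is a single event of duration
$2r(\theta)$. Let
\begin{align*}
  A_1&=[1], &
  C_1&=[2]\parallel\Par_{\theta<2}\bigl([2\theta-2]\cdot u_\theta\bigr),\\
  A_2&=u_2, &
  C_2&=[1]\parallel\Par_{\theta>2}\bigl(u_\theta\cdot[5-2\theta]\bigr),
\end{align*}
with $\theta$ ranging over $\Theta$. The makespans of $A_1$ and $C_2$
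are $1$, and those of $A_2$ and $C_1$ are $2$. For a multigraph $H$
with terminals $a$ and $c$ we put
\[
  \Half(H)=(A_1\cdot A_2)\parallel(C_1\cdot C_2)\parallel
  \Par_{v\ne a,c}B_v,
\]
where $B_v=[1]$ for each non-terminal vertex $v$. The \emph{ports} of
the vertices are
\[
  \port(a)=A_1,\qquad \port(c)=C_1,\qquad \port(v)=B_v.
\]
Each port is down-closed in $\Half(H)$. When all events start as early
as possible, $u_\theta$ occupies the interval with centre $\theta$ and
radius $r(\theta)$; see Figure~\ref{fi:half}.

\begin{figure}[tbp]
  \centering
  \begin{tikzpicture}[x=2.8cm, y=.6cm, font=\small]
    \draw[fill=black!15] (0,6) rectangle (1,6.8);
    \node at (.5,6.4) {$A_1$};
    \draw (1,6) rectangle (3,6.8);
    \node at (2,6.4) {$u_2$};
    \node[left] at (0,6.4) {$A_1\cdot A_2$};

    \draw[fill=black!15] (0,4.4) rectangle (2,5.2);
    \draw[fill=black!15] (2,4.4) rectangle (3,5.2);
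    \draw (0,3.4) rectangle (2,4.2);
    \node at (1,3.8) {$u_1$};
    \draw (2,3.4) rectangle (3,4.2);
    \node at (2.5,3.8) {$u_{5/2}$};
    \draw[fill=black!15] (0,2.4) rectangle (1,3.2);
    \draw (1,2.4) rectangle (2,3.2);
    \node at (1.5,2.8) {$u_{3/2}$};
    \draw (2,2.4) rectangle (2.5,3.2);
    \node at (2.25,2.8) {$u_{9/4}$};
    \draw[fill=black!15] (2.5,2.4) rectangle (3,3.2);
    \node[left] at (0,3.8) {$C_1\cdot C_2$};

    \draw[fill=black!15] (0,.8) rectangle (1,1.6);
    \node at (.5,1.2) {$B_v$};
    \foreach \i in {0,1,2,3} \node at (\i,.2) {$\i$};
  \end{tikzpicture}
  \caption{Part of $\Half(H)$ on a time axis. Blocks are shaded,
    probes are white.}
  \label{fi:half}
\end{figure}

\subsection*{Connectors}

The network $\Net(F)$ consists of the two halves
\[
  L=\Half(H^-),\qquad R=\Half(H^+)^\op
\]
and of a \emph{connector} $Z_e=[1]$ for each $e\in E$. Its order is
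generated by the orders of these parts and by
\begin{itemize}
\item $L<R$;
\item $\port(v)<Z_e$, with the port taken in $L$, for both endpoints
  $v$ of $e$ in $H^-$;
\item $Z_e<\port(v)$, with the port taken in $R$, for both endpoints
  $v$ of $e$ in $H^+$.
\end{itemize}
No precedences are added inside any part, and different connectors are
incomparable. A chain that meets a connector has duration at most
$2+1+2$. Hence $T(\Net(F))=T(L)+T(R)=6$. Item (1) of
Proposition~\ref{p:net} is clear from the construction.

\begin{lem}
  \label{l:headtail}
  The probe $u_\theta$ of $L$ has head $\theta-r(\theta)$ and tail
  $6-\theta-r(\theta)$ in $\Net(F)$.
\end{lem}

\begin{proof}
  The half $R$ contains two blocks in series, of total size $3$. These
  contribute to the tail in each case. The probe $u_2$ follows $A_1$,
  so it has head $1$ and tail $3$. For $\theta<2$, the probe
  $u_\theta$ follows $[2\theta-2]$ and precedes the block $[1]$ of
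  $C_2$, so it has head $2\theta-2$ and tail $4$. For $\theta>2$, it
  follows the block $[2]$ of $C_1$ and precedes $[5-2\theta]$, so it
  has head $2$ and tail $8-2\theta$.
\end{proof}

\subsection*{Satisfiable formulas}

A good partition tells us in which half to execute each connector.

\begin{proof}[Proof of Proposition~\ref{p:net}(2)]
  Let $E^-\sqcup E^+$ be a good partition, which exists by
  Lemma~\ref{l:double}. Let $X$ be the set of vertices of $H^-$ that
  can be reached from $c$ along edges in $E^-$, and let $Y$ be its
  complement. Then $a\in Y$, and $E^-=E_X\sqcup E_Y$, where the edges
  of $E_X$ have both endpoints in $X$ and those of $E_Y$ have both
  endpoints in $Y$. Define
  \begin{align*}
    Q_X&=\Bigl(\Par_{v\in X}\port(v)\Bigr)\cdot
         \Bigl(C_2\parallel\Par_{e\in E_X}Z_e\Bigr),\\
    Q_Y&=\Bigl(\Par_{v\in Y}\port(v)\Bigr)\cdot
         \Bigl(A_2\parallel\Par_{e\in E_Y}Z_e\Bigr).
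  \end{align*}
  Their makespans are $2+1$ and $1+2$. The network
  $Q^-=Q_X\parallel Q_Y$ extends the order of $\Net(F)$ on
  $L\cup\bigcup_{e\in E^-}Z_e$. The dual construction yields $Q^+$ on
  $R\cup\bigcup_{e\in E^+}Z_e$.

  Every remaining precedence of $\Net(F)$ leads from an event of $Q^-$
  to an event of $Q^+$. So $Q^-\cdot Q^+$ extends $\Net(F)$ and has
  makespan $6$. It is built from blocks and probes by series and
  parallel composition. As $\sigma(F)=1$, each block can be replaced
  by a series-parallel extension with the same makespan.
\end{proof}


\section{Unsatisfiable formulas}
\label{s:sound}

In this section we prove Proposition~\ref{p:net}(3). Suppose that
$1\le g\le2-1/k$ and $\sigma(F)\ge g$, and that $\Net(F)$ has a
series-parallel extension $Q$ of makespan at most $M=6g+h$. We fix a
schedule of $Q$ that fits into $[0,M]$ and extract a good partition
from it.

\subsection*{Probes}

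The relevant times in the left half form the interval
\[
  J=\Bigl[\,g,\;\frac{M-g}2\,\Bigr]
   =\Bigl[\,g,\;\frac{5g+h}2\,\Bigr].
\]

\begin{lem}
  \label{l:cover}
  \leavevmode
  \begin{enumerate}
  \item Every probe $u$ of $L$ satisfies $f(u)\ge\min J$ and
    $s(u)\le\max J$.
  \item At every time in $J$, some probe of $L$ is active.
  \end{enumerate}
\end{lem}

\begin{proof}
  Write $r=r(\theta)$. By Lemmas~\ref{l:block} and~\ref{l:headtail},
  \[
    s(u_\theta)\ge g(\theta-r),\qquad
    f(u_\theta)\le M-g(6-\theta-r)=g(\theta+r)+h.
  \]
  The duration of $u_\theta$ is $2r$, and $2-g\ge1/k$. Therefore
  \begin{equation}
    \label{e:probe}
    f(u_\theta)\ge g\theta+r/k,\qquad
    s(u_\theta)\le g\theta-r/k+h.
  \end{equation}

  For (1), the first inequality gives $f(u_\theta)\ge g$. The second
  gives $s(u_\theta)\le5g/2$. Indeed, $g\theta+h\le5g/2$ for
  $\theta\le5/2-h$, and $r/k=1/(2k)>h$ for $\theta=5/2$.

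  For (2), note that by~\eqref{e:probe} the probe $u_\theta$ is active
  at every $\tau$ with
  \begin{equation}
    \label{e:active}
    |\tau-g\theta|<r(\theta)/k-h.
  \end{equation}
  Let $\tau\in J$ and $x=\tau/g$, so that $1\le x\le5/2+h/2$. If
  $|x-2|\le1/(4k)$, then
  \[
    |\tau-2g|<1/(2k)<1/k-h,
  \]
  and \eqref{e:active} holds for $\theta=2$.

  Otherwise there is a $\theta\in\Theta$ with $|\theta-x|\le h$ and
  $r(\theta)\ge1/(4k)$. For $x\le5/2$ it is obtained by rounding $x$
  away from $2$, and for $x>5/2$ we take $\theta=5/2$. Then
  \[
    |\tau-g\theta|<2h<3h=1/(4k^2)-h\le r(\theta)/k-h,
  \]
  and \eqref{e:active} holds again.
\end{proof}

\subsection*{Early connectors}

We call $e\in E$ \emph{early} if some event of $Z_e$ starts no later
than $\max J$.

\begin{lem}
  \label{l:early}
  No path of early edges joins the terminals of $H^-$.
\end{lem}

\begin{proof}
  Suppose $a=v_0,e_1,v_1,\dotsc,e_m,v_m=c$ is such a path, without
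  repeated vertices. For $1\le i\le m$, let $z_i$ be an event of
  $Z_{e_i}$ with $s(z_i)\le\max J$. For $0\le i<m$, the port of $v_i$
  is a block of size $1$; let $p_i$ be an event of it that finishes
  last. Let $p_m$ be an event that finishes last in the block $[2]$ of
  $C_1=\port(c)$.

  By Lemma~\ref{l:block}(1), $f(p_i)\ge g=\min J$ for all $i$.
  Moreover $p_{i-1}<z_i$ and $p_i<z_i$ for $1\le i\le m$. Hence each
  $p_i$ starts no later than $\max J$, and each $z_i$ finishes no
  earlier than $\min J$.

  Let $S$ consist of the $p_i$, the $z_i$ and all probes of $L$. The
  precedences just mentioned connect the $p_i$ and the $z_i$. The
  probes are attached to them by
  \[
    p_0<u_2,\qquad
    u_\theta<z_m\quad(\theta<2),\qquad
    p_m<u_\theta\quad(\theta>2).
  \]
  So $S$ is connected in $\Net(F)$, and hence in $Q$. By
  Lemma~\ref{l:sep} there is a time $\tau$ between $\min_Sf$ and
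  $\max_Ss$ at which no event of $S$ is active. By the bounds above
  and Lemma~\ref{l:cover}(1), $\tau\in J$. This contradicts
  Lemma~\ref{l:cover}(2).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:net}(3)]
  Let $E^-$ be the set of early edges and $E^+$ its complement. By
  Lemma~\ref{l:early}, $E^-$ does not join the terminals of $H^-$.

  Let $e\in E^+$. All events of $Z_e$ start after $(M-g)/2$, and $Z_e$
  has span at least $g$. So one of its events finishes after
  $(M+g)/2$. In the reversed schedule of $Q^\op$, this event starts
  before $(M-g)/2$, which makes $e$ early. The network $\Net(F)^\op$
  is the one obtained by exchanging $H^-$ and $H^+$, except that some
  copies of $F$ are reversed. The proofs of Lemmas~\ref{l:cover}
  and~\ref{l:early} use these copies only as blocks, so they apply to
  it. Hence $E^+$ does not join the terminals of $H^+$.

  The partition $E^-\sqcup E^+$ is thus good, and $\phi$ is
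  satisfiable by Lemma~\ref{l:double}. For unsatisfiable $\phi$, the
  extension $Q$ therefore does not exist.
\end{proof}

This completes the proof of the gap theorem.


\section{Clocks}
\label{s:clock}

We turn to Proposition~\ref{p:clock}. In this section, an
\emph{interval} is a set of consecutive integers in $\{1,\dotsc,n\}$,
where $n=750k$. A family of intervals is \emph{laminar} if any two of
its members are disjoint or nested.

The network $\Clock(F)$ consists of blocks $B_1<\dotsb<B_n$ of size
$1$ and of a probe $u_I$ of duration $|I|$ for each non-empty interval
$I$. We require $B_i<\{u_I\}$ for $i<\min I$ and $\{u_I\}<B_i$ for
$i>\max I$, and take the transitive closure. One can schedule $B_i$
between the times $i-1$ and $i$, and $u_I$ between $\min I-1$ and
$\max I$. Hence $T(\Clock(F))=n$.

\subsection*{From extensions to laminar families}

A fast extension of the clock yields a laminar family that
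approximates every interval from within.

\begin{lem}
  \label{l:laminar}
  Let $1\le g\le3$ and $\sigma(F)\ge g$. If
  $\Opt(\Clock(F))\le gn+1$, then there is a laminar family
  $\mathcal{K}$ such that every non-empty interval $I$ contains some
  $K\in\mathcal{K}$, possibly empty, with $|I|\le g|K|+7$.
\end{lem}

\begin{proof}
  Let $Q$ be a series-parallel extension with a schedule that fits
  into $[0,gn+1]$. Choose $p_i\in B_i$ for each $i$. These events form
  a chain, and Lemma~\ref{l:block}(2) gives
  \[
    g(i-1)\le s(p_i)<f(p_i)\le gi+1.
  \]
  For a probe $u$, let $K(u)$ be the set of all $i$ such that $p_i$
  and $u$ are incomparable in $Q$. There are $\alpha\le\beta+1$ such
  that, in $Q$, we have $p_i<u$ exactly for $i<\alpha$ and $u<p_i$
  exactly for $i>\beta$. Thus $K(u)=\{\alpha,\dotsc,\beta\}$ is an
  interval, and $K(u_I)\subseteq I$.

  Comparing $u$ with $p_{\alpha-1}$ and $p_{\beta+1}$ shows that
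  $s(u)\ge g(\alpha-2)$ and $f(u)\le g(\beta+1)+1$. If $\alpha=1$ or
  $\beta=n$, the corresponding bound holds because the schedule fits
  into $[0,gn+1]$. Consequently
  \[
    |I|=t(u_I)\le g\bigl(|K(u_I)|+2\bigr)+1\le g|K(u_I)|+7.
  \]

  It remains to show that the $K(u)$ form a laminar family. Suppose
  that $K(u)=\{\alpha,\dotsc,\beta\}$ and
  $K(v)=\{\alpha',\dotsc,\beta'\}$ with
  $\alpha<\alpha'\le\beta<\beta'$. In $Q$ we then have $p_\alpha<v$
  and $u<p_{\beta'}$. We cannot have $v<u$, as this would imply
  $p_\alpha<u$. If $u$ and $v$ are incomparable, then the only
  precedences among $u$, $v$, $p_\alpha$ and $p_{\beta'}$ are
  \[
    u<p_{\beta'},\qquad p_\alpha<p_{\beta'},\qquad p_\alpha<v.
  \]
  If $u<v$, then the only precedences among $u$, $v$, $p_\alpha$ and
  $p_\beta$ are
  \[
    u<v,\qquad p_\alpha<v,\qquad p_\alpha<p_\beta.
  \]
  In both cases four events induce $\mathsf{N}$, contrary to
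  Lemma~\ref{l:sp}(3).
\end{proof}

\subsection*{Laminar families lose a factor of three}

The idea is to find the smaller part $Y$ of a member that splits in
two. The interval that extends $Y$ by just under $|Y|$ on either side
is almost three times as long as $Y$, but contains no larger member.

\begin{proof}[Proof of Proposition~\ref{p:clock}]
  Suppose $\Opt(\Clock(F))\le gn+1$, with $g\le3-1/k$. Extend the
  non-empty members of the family from Lemma~\ref{l:laminar} to a
  maximal laminar family $\mathcal{H}$ of non-empty intervals. By
  maximality, $\mathcal{H}$ contains all singletons, and each of its
  other members is the disjoint union of two members, its
  \emph{children}. Every non-empty interval $I$ contains some
  $K\in\mathcal{H}$ with
  \begin{equation}
    \label{e:inner}
    |I|\le g|K|+7\le3|K|+7.
  \end{equation}

  Let $m=n/3=250k$. By~\eqref{e:inner}, the middle third
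  $\{m+1,\dotsc,2m\}$ contains a member $X$ with $|X|\ge(m-7)/3$.
  Split $X$ into two intervals with at least $(m-10)/6$ elements each.
  By~\eqref{e:inner} again, each of them contains a member of size at
  least
  \[
    (m-52)/18\ge11k.
  \]
  Let $W\subseteq X$ be the smallest member that contains these two
  members. Each child of $W$ contains one of them. Let $Y$ be a child
  of least size and $b=|Y|$. Then $11k\le b\le m/2$.

  Let $I$ be obtained by adding $b-1$ integers at either end of $Y$.
  This is an interval in $\{1,\dotsc,n\}$, of size $3b-2$. It does not
  contain $W$, because the other child of $W$ has at least $b$
  elements. Every member that properly contains $Y$ contains $W$. So
  each member inside $I$ is contained in $Y$ or disjoint from $Y$, and
  hence has at most $b$ elements. Now~\eqref{e:inner} gives
  \[
    3b-2\le gb+7\le3b-b/k+7,
  \]
  that is, $b\le9k$. This contradicts $b\ge11k$.
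\end{proof}


\section{Dyadic extensions}
\label{s:dyadic}

For the upper bound we shrink each interval of activity to a dyadic
interval. This is a standard way of making time windows laminar at the
cost of a factor $4$; see for instance~\cite{BFFFG15}.

\begin{proof}[Proof of Proposition~\ref{p:four}]
  We may assume $T(P)=1$. Take a schedule that fits into $[0,1]$. For
  each event $x$, let $j$ be the integer with
  $t(x)/4<2^{-j}\le t(x)/2$. Then $[s(x),f(x)]$ contains an interval
  $W(x)$ of the form $[i2^{-j},(i+1)2^{-j}]$ with $i$ an integer.
  Define $x\prec y$ if $\max W(x)\le\min W(y)$. This order extends $<$
  and can be computed in polynomial time.

  For a dyadic interval $D$, let $Q_D$ be the network of all events
  with $W(x)\subseteq D$, ordered by $\prec$. If $D_0$ and $D_1$ are
  the left and the right half of $D$, then
  \[
    Q_D=\Bigl(\Par_{W(x)=D}x\Bigr)\parallel(Q_{D_0}\cdot Q_{D_1}).
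  \]
  As $Q_D$ is empty for all sufficiently short $D$, it follows by
  induction that $Q_{[0,1]}$ is series-parallel. Along a
  $\prec$-chain, the intervals $W(x)$ have disjoint interiors, so
  their lengths add up to at most $1$. Each $t(x)$ is less than four
  times the length of $W(x)$. The chain therefore has duration less
  than $4$.
\end{proof}


\section{Conclusion}

Restricting a parallel program to fork and join has a price, and we
have bounded this price from below in two senses. Some networks cannot
avoid a slowdown of almost $3$. Among the networks that can avoid any
slowdown, it is NP-hard to find an extension whose slowdown stays
below $2-\epsilon$.

Earlier work falls into two groups. In the first, the extension has to
be chosen without knowledge of the durations. Van Gemund conjectured
that a factor $2$ suffices in this setting~\cite{vG97}, and
Gonz\'alez-Escribano, van Gemund and Carde\~noso-Payo studied
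algorithms that map general task graphs to nested
parallelism~\cite{GGC02}. Salamon and Galpin refuted van Gemund's
conjecture with a network of $24$ events~\cite{SG09}. Their durations
are chosen after the extension, so their example gives no lower bound
for $\sigma$.

The second group, to which this article belongs, begins with the
same paper and assumes that durations are known. The positive evidence
for the bound $4/3$ in~\cite{SG09} concerns small networks. Ours are
very large because of the repeated substitution, and we have made no
attempt to find the smallest counterexample.

Two constants remain undetermined by our results. The supremum of
$\sigma$ lies between $3$ and $4$. Unless $\mathrm{P}=\mathrm{NP}$,
the best approximation ratio achievable in polynomial time lies
between $2$ and $4$. Our reduction forces only one separating time,
and for $g\ge2$ a probe can always be moved to one side of it. A
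stronger gap by this method would need gadgets that force several
separating times inside the window of one probe.

\begin{thebibliography}{99}

\bibitem{BFFFG15}
M.~A. Bender, M.~Farach-Colton, S.~P. Fekete, J.~T. Fineman and
S.~Gilbert.
\newblock Reallocation problems in scheduling.
\newblock \emph{Algorithmica}, 73(2):389--409, 2015.

\bibitem{GJ76}
M.~R. Garey and D.~S. Johnson.
\newblock The complexity of near-optimal graph coloring.
\newblock \emph{Journal of the ACM}, 23(1):43--49, 1976.

\bibitem{vG97}
A.~J.~C. van Gemund.
\newblock The importance of synchronization structure in parallel
program optimization.
\newblock In \emph{International Conference on Supercomputing}. ACM,
1997.

\bibitem{GGC02}
A.~Gonz\'alez-Escribano, A.~J.~C. van Gemund and V.~Carde\~noso-Payo.
\newblock Mapping unstructured applications into nested parallelism.
\newblock In \emph{VECPAR 2002}, volume 2565 of \emph{Lecture Notes in
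  Computer Science}. Springer, 2003.

\bibitem{Gra81}
J.~Grabowski.
\newblock On partial languages.
\newblock \emph{Fundamenta Informaticae}, 4(2):427--498, 1981.

\bibitem{KMR97}
D.~Karger, R.~Motwani and G.~D.~S. Ramkumar.
\newblock On approximating the longest path in a graph.
\newblock \emph{Algorithmica}, 18(1):82--98, 1997.

\bibitem{SG09}
A.~Z. Salamon and V.~Galpin.
\newblock Bounds on series-parallel slowdown.
\newblock arXiv:0904.4512, 2009.

\bibitem{Sei74}
D.~Seinsche.
\newblock On a property of the class of $n$-colorable graphs.
\newblock \emph{Journal of Combinatorial Theory, Series B},
16(2):191--193, 1974.

\bibitem{VTL82}
J.~Valdes, R.~E. Tarjan and E.~L. Lawler.
\newblock The recognition of series parallel digraphs.
\newblock \emph{SIAM Journal on Computing}, 11(2):298--313, 1982.

\end{thebibliography}

\appendix

\section{Definitions of series-parallel networks}
\label{ap:defs}

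Task graphs are presented in several ways in the literature. We
explain briefly why our results do not depend on the choice.

\subsection*{Acyclic graphs}

Networks are often given as directed acyclic graphs with weighted
vertices. Passing to the transitive closure takes polynomial time and
changes neither the schedules nor the makespan. Our networks are these
transitive closures.

\subsection*{Synchronisation events}

Some formalisms allow an extension to insert auxiliary events, such as
forks, joins or barriers of duration zero. This does not lower
$\Opt(P)$. Deleting the auxiliary events from a series-parallel
network leaves a series-parallel network, by Lemma~\ref{l:sp}(1), and
does not increase the makespan.

\subsection*{Activities on arcs}

Events may also be placed on the arcs of a two-terminal
series-parallel digraph, with one arc preceding another if some
directed path traverses them in this order. Series and parallel
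composition of such digraphs induce the two compositions of
Section~\ref{s:networks} on their sets of arcs~\cite{VTL82}. They
therefore describe the same series-parallel networks, with the same
makespans.

\end{document}
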